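\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, upref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathbb{I}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf A Short Proof of the Berry-Esseen Theorem for Character Ratios}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract}: The normalized character ratio on transpositions of a
Plancherel distributed representation of $S_n$ is known to be within
$Cn^{-1/2}$ of the normal distribution. We give a short proof of this, with
$C=5$. It combines Stein's equation, the Cauchy-Schwarz inequality, and the
expansion of the cube of one Murphy element. No induction, truncation or tail
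estimate is needed. For Jack measure the same argument gives the error term
conjectured by Fulman, uniformly in the parameter.

\section{Introduction}

For a partition $\lambda$ of $n$, let $\chi^{\lambda}$ be the corresponding
irreducible character of the symmetric group $S_n$ and let $\dim(\lambda)$ be
its degree. Plancherel measure gives $\lambda$ the probability
$\dim(\lambda)^2/n!$. The character ratios
$\chi^{\lambda}(12)/\dim(\lambda)$ are the eigenvalues of the random walk on
$S_n$ whose steps are uniform transpositions \cite{DS}. Under Plancherel
measure,
\[ T_n(\lambda) = \sqrt{\binom{n}{2}}\,
\frac{\chi^{\lambda}(12)}{\dim(\lambda)} \]
is thus a rescaled random eigenvalue of this walk.

Kerov \cite{K1} discovered that the distribution function of $T_n$ converges
to the standard normal distribution function $\Phi$; proofs by moments are in
\cite{Ho} and \cite{IO}. Fulman obtained the error term $O(n^{-1/4})$ by
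Stein's method \cite{F1}, and $O(n^{-s})$ for every $s<1/2$ by martingales
\cite{F3}. The order $n^{-1/2}$ was reached by Shao and Su \cite{SS}, using
exchangeable pairs, with constant $761$, and by Fulman \cite{F4}, using
Bolthausen's induction. The simplest proof we know of is that of Chen,
Rai\v{c} and Th\`anh \cite{CRT}, which has constant $8.2$ and builds on the
zero bias coupling of Fulman and Goldstein \cite{FG}. See \cite{CGR} and
\cite{TT} for further results. These proofs of the $n^{-1/2}$ bound all add
or remove a random box of the partition. As the resulting increment can be
far larger than its standard deviation, they truncate it, and they need a
separate large deviation estimate to justify doing so.

Our purpose is to give a proof in which that part of the work disappears. Let
$D$ be the increment, and let $U$ be the change it causes in a bounded
increasing function. The troublesome term in Stein's method has the form
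$\ee(D^2|U|)$. Since $D$ and $U$ have the same sign,
\begin{equation} \label{idea}
\ee(D^2|U|)^2 \leq \ee(DU)\, \ee(D^3U).
\end{equation}
There are no absolute values on the right, and both factors can be read off
from the group algebra. As a result we need no smoothing, zero bias
construction or fourth moment formula. For Plancherel measure we do not even
need Young diagrams: the only representation theory used is Schur's lemma and
the decomposition of the regular representation.

Several ingredients are borrowed. The use of monotonicity in Stein's equation
to avoid truncation is due to Shao and Zhang \cite{SZ}. Their bound for an
exchangeable pair with difference $\Delta$ involves a majorant of $|\Delta|$,
and (\ref{idea}) plays the role of a quadratic majorant. Our pair of random
variables is one step of Kerov's growth process, and its first two conditional
moments are known and are the starting point of \cite{F4} and \cite{FG}; we
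prove them afresh. Reading such distributions from the regular representation
goes back to Hora \cite{Ho} and Biane \cite{Bi}. What we add is the
observation that a signed third moment, which is easy to compute, can replace
the tail estimate.

Section \ref{plancherel} treats Plancherel measure and is self-contained.
Section \ref{jack} treats Jack measure, assuming only standard properties of
Jack polynomials. There the absence of truncation removes a logarithm from the
bound of \cite{CRT}.

\section{Central limit theorem for Plancherel measure} \label{plancherel}

Fix $n \geq 2$ and put $\sigma = \sqrt{\binom{n}{2}}$. In the group algebra
$\rr[S_{n+1}]$ consider
\[ K = \sum_{1 \leq i<j \leq n} (i,j), \qquad R = \sum_{i=1}^n (i,n+1). \]
(The element $R$ is known as a Murphy, or Jucys-Murphy, element.) The sum
$K+R$ of all transpositions is central, so $K$ and $R$ commute. Acting on
$\rr[S_{n+1}]$ by left multiplication they are symmetric matrices, and so have
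a common eigenbasis. Pick a vector of this basis uniformly at random, and let
$Y$ and $X$ be its eigenvalues for $K$ and $R$ respectively.

Write $\tau(a)$ for the coefficient of the identity in $a \in \rr[S_{n+1}]$.
This is the trace of $a$ divided by $(n+1)!$, so for every polynomial $F$,
\[ \ee F(Y,X) = \tau(F(K,R)). \]
As $X$ and $Y$ take finitely many values, any function of them may be treated
as a polynomial.

The number $\ee u(Y)=\tau(u(K))$ can equally be computed in the regular
representation of $S_n$. There the irreducible representation $\lambda$ occurs
$\dim(\lambda)$ times, and by Schur's lemma $K$ acts on it as the scalar
$\binom{n}{2} \chi^{\lambda}(12)/\dim(\lambda)$. Hence $Y/\sigma$ has the
distribution of $T_n$. Note also that $\ee(Y^2)=\tau(K^2)=\sigma^2$.

Lemma \ref{low} records the low order conditional moments of $X$.

\begin{lemma} \label{low}
\begin{enumerate}
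\item $\ee(X|Y)=0$ and $\ee(X^2|Y)=n$.
\item $\ee(X|X+Y) = \frac{2}{n-1} \ee(Y|X+Y)$.
\end{enumerate}
\end{lemma}

\begin{proof} For any $u$, the element $u(K)$ lies in $\rr[S_n]$, so only the
terms of $a$ which fix $n+1$ contribute to $\tau(a\,u(K))$. In $R$ there are
no such terms, and in $R^2$ there are just $n$ copies of the identity. This
proves part 1.

The element $u(K+R)$ is central, so all transpositions have the same
coefficient in it, say $z_2$. Thus $\ee[Xu(X+Y)]=nz_2$ and
$\ee[Yu(X+Y)]=\binom{n}{2}z_2$, which proves part 2. \end{proof}

Lemma \ref{cube} is the substitute for a tail estimate. Although $\ee|X|^3$
is at least $n^{3/2}$, the bound is only of order $n$.

\begin{lemma} \label{cube} If $|u| \leq 1$, then
$\ee [ X^3 (u(X+Y)-u(Y)) ] \leq 9 \sigma$.
\end{lemma}

\begin{proof} The product $(i,n+1)(j,n+1)(k,n+1)$ equals $(k,n+1)$ if $i=j$,
equals $(i,n+1)$ if $j=k$, and equals $(i,j)$ if $i=k \neq j$. Otherwise it is
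a 4-cycle moving $n+1$. Hence
\[ R^3 = (2n-1)R + 2K + Q, \]
where $Q$ is a sum of $n(n-1)(n-2)$ such 4-cycles. Only the terms of $2K$ fix
$n+1$, so $|\ee[X^3u(Y)]| = 2|\ee[Yu(Y)]| \leq 2\sigma$.

Let $z_2$ and $z_4$ be the coefficients of a transposition and of a 4-cycle in
the central element $z=u(K+R)$, with $z_4=0$ if $n=2$. Then
\[ \ee[X^3u(X+Y)] = n(3n-2)\, z_2 + n(n-1)(n-2)\, z_4. \]
The squares of all the coefficients of $z$ add up to
$\tau(z^2)=\ee[u(X+Y)^2] \leq 1$. In particular
\[ \frac{(n+1)n}{2}\, z_2^2 + \frac{(n+1)n(n-1)(n-2)}{4}\, z_4^2 \leq 1. \]
By the Cauchy-Schwarz inequality, $\ee[X^3u(X+Y)]^2$ is at most
\begin{equation} \label{22}
\frac{2n(3n-2)^2 + 4n(n-1)(n-2)}{n+1} \leq 22n(n-1),
\end{equation}
where we used $(3n-2)^2 \leq 9(n^2-1)$. The right side is
$44\sigma^2 \leq (7 \sigma)^2$, and the lemma follows. \end{proof}

Lemma \ref{stein} converts this information into a normal approximation. The
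parameter $b$ is included for use in Section \ref{jack}, and may be read as
$0$ until then.

\begin{lemma} \label{stein} Let $V$ and $D$ be random variables taking
finitely many values, and put $W=V+D$. Suppose that for some $\theta>0$,
\[ \ee(V^2)=1, \quad \ee(D|V)=0, \quad \ee(D^2|V)=\theta, \quad
\ee(D|W) = \theta\, \ee(V|W). \]
Suppose also that $\rho \geq 0$ and $b \in \rr$ satisfy
\[ \ee[(D^3-bD^2)(u(W)-u(V))] \leq \theta \rho^2 \qquad
\text{whenever } |u| \leq 1. \]
Then $|\pp(V \leq x_0) - \Phi(x_0)| \leq \sqrt{\theta} + \rho + |b|$ for all
real $x_0$.
\end{lemma}

\begin{proof} Let $f$ be the bounded solution of Stein's equation
\[ f'(w) - wf(w) = \ii(w \leq x_0) - \Phi(x_0), \]
the equation being used to define $f'(x_0)$. We need one standard fact
\cite{Stn}: the function $g(w)=wf(w)-\Phi(x_0)$ increases from $-1$ to $0$.
To see it, put $m(w) = \int_0^{\infty} e^{-ws-s^2/2} ds$. Then $f(w)$ equals
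$(1-\Phi(x_0))m(-w)$ for $w \leq x_0$ and $\Phi(x_0)m(w)$ for $w \geq x_0$,
and $wm(w) = 1-\int_0^{\infty} se^{-ws-s^2/2}ds$ increases to $1$.

Since $f'(w)=g(w)+\ii(w \leq x_0)$, we have $|f'| \leq 1$. Define
\[ u(w) = g(w) + \ii(w>x_0), \qquad U=u(W)-u(V). \]
Then $u$ is increasing, $|u| \leq 1$, and $|f'(s)-f'(V)| \leq |U|$ for all $s$
between $V$ and $W$. Therefore
\[ f(W) = f(V) + Df'(V) + \Gamma \qquad \text{with } |\Gamma| \leq |D||U|. \]
Multiplying by $D$ and taking expectations, the hypotheses give
\[ \theta\, \ee[Vf(W)] = \ee[Df(W)] = \theta\, \ee f'(V) + \ee(D\Gamma). \]
It follows that
\[ \pp(V \leq x_0) - \Phi(x_0) = \ee[f'(V)-Vf(V)]
= \ee[V(f(W)-f(V))] - \frac{\ee(D \Gamma)}{\theta}. \]
In absolute value, the first term on the right is at most
$\ee|VD| \leq \sqrt{\theta}$, and the second is at most
$r = \ee(D^2|U|)/\theta$.

It remains to bound $r$. As $DU \geq 0$,
\begin{align*}
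\ee(|D||U|) &= \ee(DU) = \ee[Du(W)] = \theta\, \ee[Vu(W)] \leq \theta,\\
\ee(|D|^3|U|) &= \ee(D^3U) \leq \theta \rho^2 + b\, \ee(D^2U)
\leq \theta(\rho^2+|b|r).
\end{align*}
The Cauchy-Schwarz inequality now gives $r^2 \leq \rho^2+|b|r$, whence
$r \leq \rho+|b|$. \end{proof}

\begin{theorem} \label{main1} If $\lambda$ is a Plancherel distributed
partition of $n \geq 2$, then for every real $x_0$,
\[ |\pp(T_n(\lambda) \leq x_0) - \Phi(x_0)| \leq 5 n^{-1/2}. \]
\end{theorem}

\begin{proof} Take $V=Y/\sigma$ and $D=X/\sigma$. By Lemmas \ref{low} and
\ref{cube}, the hypotheses of Lemma \ref{stein} hold with
$\theta = n/\sigma^2 = 2/(n-1)$, $b=0$ and $\rho = 3/\sqrt{n}$. Finally
$\sqrt{\theta} \leq 2/\sqrt{n}$. \end{proof}

\section{Central limit theorem for Jack measure} \label{jack}

Let $\alpha>0$. For a box $x$ of a partition $\lambda$, let $a(x)$ count the
boxes to its right in its row, and let $l(x)$ count the boxes below it in its
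column. Jack$_{\alpha}$ measure on partitions of $n$ is
\[ M_n(\lambda) = \frac{\alpha^n n!}{j_{\lambda}}, \qquad
j_{\lambda} = \prod_{x \in \lambda} (\alpha a(x)+l(x)+1)
(\alpha a(x)+l(x)+\alpha). \]
With $\lambda_i$ and $\lambda_i'$ denoting row and column lengths, put
\[ c(\lambda) = \sum_i \left( \alpha \binom{\lambda_i}{2} -
\binom{\lambda_i'}{2} \right), \qquad
T_{n,\alpha}(\lambda) = \frac{c(\lambda)}{\sqrt{\alpha \binom{n}{2}}}. \]
The case $\alpha=1$ is that of Section \ref{plancherel}.

For $\alpha \geq 1$, Fulman \cite{F4} proved a central limit theorem for
$T_{n,\alpha}$ with error term $C_{\alpha}n^{-1/2}$. He had conjectured in
\cite{F2} an error term $C \max \{ 1/\sqrt{n}, \sqrt{\alpha}/n \}$ with $C$
universal. This was proved for the Wasserstein distance in \cite{FG}. For
distribution functions, \cite{CRT} obtained
$8.2 \max \{ 1/\sqrt{n}, \sqrt{\alpha} \log(n)/n \}$, and the logarithm was
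removed for $\alpha \geq n^{1+\delta}$, with $\delta>0$ fixed, in \cite{CRT}
and \cite{CGR}. As far as we know, the conjectured upper bound has not been
proved before for all $\alpha \geq 1$. It is contained in Theorem \ref{main2}.

\begin{theorem} \label{main2} Let $\alpha>0$ and let $\lambda$ be a
Jack$_{\alpha}$ distributed partition of $n \geq 2$. Then for every real
$x_0$,
\[ |\pp(T_{n,\alpha}(\lambda) \leq x_0) - \Phi(x_0)| \leq \frac{5}{\sqrt{n}}
+ \frac{2|\alpha-1|}{\sqrt{\alpha \binom{n}{2}}}. \]
For $\alpha \geq 1$ the right side is at most
$5/\sqrt{n}+4\sqrt{\alpha}/n$.
\end{theorem}

Lemma \ref{stein} will apply as it stands, so we need only analogs of Lemmas
\ref{low} and \ref{cube}. From now on $\beta=\alpha-1$ and
$\sigma = \sqrt{\alpha \binom{n}{2}}$.

The group algebra is replaced by the ring $\rr[p_1,p_2,\ldots]$ of symmetric
functions, where $p_k$ has degree $k$. It carries the inner product in which
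the monomials are orthogonal and
$\| \prod_k p_k^{m_k} \|^2 = \prod_k (\alpha k)^{m_k} m_k!$. Write $q=p_1$ and
$\partial_k = \partial/\partial p_k$, and let $\eps$ denote evaluation at
$q=1$, $p_2=p_3=\cdots=0$. We use the following standard facts about the Jack
polynomials $J_{\lambda}$; see \cite{St} or \cite[Chapter VI]{Mac}, and also
\cite{KV} for this form of the third.

\begin{itemize}
\item The $J_{\lambda}$ with $|\lambda|=n$ are an orthogonal basis in degree
$n$, with $\|J_{\lambda}\|^2=j_{\lambda}$ and $\eps J_{\lambda}=1$.
\item (Pieri rule) $qJ_{\mu} = \sum_{\lambda} \pi(\mu,\lambda) J_{\lambda}$
with all $\pi(\mu,\lambda) \geq 0$.
\item $HJ_{\lambda} = c(\lambda)J_{\lambda}$, where $H$ is the
Laplace-Beltrami operator
\[ H = \frac{\alpha}{2} \sum_{i,j \geq 1} ij\, p_{i+j} \partial_i \partial_j
+ \frac{1}{2} \sum_{i,j \geq 1} (i+j) p_ip_j \partial_{i+j}
+ \beta \sum_{k \geq 1} \binom{k}{2} p_k \partial_k. \]
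\end{itemize}

By the first fact $\langle q^n,J_{\lambda} \rangle = \alpha^n n!$, so
$q^n = \sum_{\lambda} M_n(\lambda) J_{\lambda}$. Applying $\eps$ to the second
gives $\sum_{\lambda} \pi(\mu,\lambda)=1$. Choose $\mu$ from $M_n$ and then
$\lambda$ with probability $\pi(\mu,\lambda)$; this is a step of Kerov's growth
process \cite{K2}. Set
\[ Y=c(\mu), \qquad X=c(\lambda)-c(\mu), \]
so that $Y/\sigma$ has the distribution of $T_{n,\alpha}$. Since
$\ee J_{\lambda} = q\, \ee J_{\mu} = q^{n+1}$, the partition $\lambda$ has
distribution $M_{n+1}$. For any function $\xi$ of $(\mu,\lambda)$,
orthogonality therefore gives
\begin{equation} \label{parseval}
\ee [ \ee(\xi|\lambda)^2 ] =
\frac{\| \ee(\xi J_{\lambda}) \|^2}{\|q^{n+1}\|^2}.
\end{equation}

We compute moments of $X$ by taking commutators with $H$, a device familiar
from \cite{La}, \cite{KV} and \cite{CD}. Regard $q$ as a multiplication
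operator, and put $A=[H,q]$ and $B=[H,A]-\beta A$. Start from
$qJ_{\mu}=\ee(J_{\lambda}|\mu)$. Each commutator with $H$ inserts a factor
$c(\lambda)-c(\mu)=X$, so with $Z=X^3-\beta X^2$,
\begin{equation} \label{comm}
\begin{gathered}
AJ_{\mu} = \ee(XJ_{\lambda}|\mu), \qquad
BJ_{\mu} = \ee((X^2-\beta X)J_{\lambda}|\mu),\\
[H,B]J_{\mu} = \ee(ZJ_{\lambda}|\mu).
\end{gathered}
\end{equation}
Explicitly, $A = \alpha \sum_k k\, p_{k+1} \partial_k$ and
\[ B = \alpha^2 \sum_{i,j \geq 1} ij\, p_{i+j+1} \partial_i \partial_j
+ \alpha \sum_{i,j \geq 1} (i+j-1) p_ip_j \partial_{i+j-1}
+ \alpha \beta \sum_{k \geq 1} k(k-1) p_{k+1} \partial_k. \]
To check the last formula, commute the three sums in $H$ with the derivation
$A$. The first gives a second order operator which kills $1$ and each $p_k$,
and sends $p_ip_j$ to $2\alpha^2 ij\, p_{i+j+1}$. The other two give
derivations, which send $p_k$ to $\alpha k \sum_{i+j=k+1} p_ip_j$ and to
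$\alpha \beta k^2 p_{k+1}$ respectively.

From these expressions one reads off that
\begin{equation} \label{eval}
\eps A = 0, \qquad \eps H = \eps \partial_2, \qquad
\eps BF = \alpha d\, \eps F \quad \text{for $F$ homogeneous of degree $d$}.
\end{equation}
Also $Hq^n=\sigma^2p_2q^{n-2}$, so $\ee(Y^2)=\eps H^2q^n=\sigma^2$.

Lemma \ref{low2} corresponds to Lemma \ref{low}.

\begin{lemma} \label{low2}
\begin{enumerate}
\item $\ee(X|\mu)=0$ and $\ee(X^2|\mu)=\alpha n$.
\item $\ee(X|\lambda) = \frac{2}{n-1} \ee(Y|\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof} For part 1, apply $\eps$ to the first two identities in
(\ref{comm}) and use (\ref{eval}). For part 2, observe that
\[ \ee(XJ_{\lambda}) = Aq^n = \alpha n\, p_2q^{n-1}, \qquad
\ee(YJ_{\lambda}) = qHq^n = \alpha \binom{n}{2} p_2q^{n-1}, \]
and take $\xi = X-\frac{2}{n-1}Y$ in (\ref{parseval}). \end{proof}

Lemma \ref{cube2} corresponds to Lemma \ref{cube}.

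\begin{lemma} \label{cube2} If $|u| \leq 1$, then
$\ee[Z(u(X+Y)-u(Y))] \leq \alpha (9\sigma + 4|\beta| \sqrt{n})$.
\end{lemma}

\begin{proof} First condition on $\mu$. We have
$[\partial_2,B] = 2\alpha \sum_j (j+1)p_j \partial_{j+1}$, and so
$\eps HB = \eps \partial_2 B = \eps B \partial_2 + 4\alpha\, \eps \partial_2$.
Now $\partial_2J_{\mu}$ has degree $n-2$ and
$\eps \partial_2 J_{\mu} = \eps HJ_{\mu} = Y$. By (\ref{comm}) and
(\ref{eval}),
\[ \ee(Z|\mu) = \eps HBJ_{\mu} - \eps BHJ_{\mu}
= \alpha(n-2)Y + 4\alpha Y - \alpha nY = 2\alpha Y. \]
Hence $|\ee[Zu(Y)]| \leq 2\alpha\sigma$.

Next condition on $\lambda$. By (\ref{comm}),
$\ee(ZJ_{\lambda}) = HBq^n-BHq^n$. With $m=n-2$, the formulas for $H$ and $B$
give
\begin{align*}
Bq^n &= \alpha n\, q^{n+1} + \alpha^2n(n-1)\, p_3q^m,\\
H(p_3q^m) &= 3p_2q^{m+1} + 3\beta p_3q^m + 3\alpha m\, p_4q^{m-1}
+ \alpha \tbinom{m}{2} p_2p_3q^{m-2},\\
B(p_2q^m) &= \alpha(m+4)p_2q^{m+1} + 2\alpha\beta p_3q^m
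+ 4\alpha^2m\, p_4q^{m-1} + 2\alpha^2 \tbinom{m}{2} p_2p_3q^{m-2}.
\end{align*}
(Negative powers of $q$ occur only with coefficient $0$.) Combining these with
$Hq^k=\alpha \binom{k}{2} p_2q^{k-2}$ for $k=n$ and $k=n+1$, we find that the
terms in $p_2p_3$ cancel and
\[ \ee(ZJ_{\lambda}) = \alpha^2n \left[ (3n-2)p_2q^{n-1}
+ 2\beta(n-1)p_3q^{n-2} + \alpha(n-1)(n-2)p_4q^{n-3} \right]. \]
The three monomials are orthogonal, and for $2 \leq k \leq n+1$,
\[ \frac{\|p_kq^{n+1-k}\|^2}{\|q^{n+1}\|^2} =
\frac{k\,(n+1-k)!}{\alpha^{k-1}(n+1)!}. \]
So (\ref{parseval}) and (\ref{22}) yield
\begin{align*}
\ee[\ee(Z|\lambda)^2] &= \alpha^3\,
\frac{2n(3n-2)^2+4n(n-1)(n-2)}{n+1} + 12\alpha^2\beta^2\, \frac{n(n-1)}{n+1}\\
&\leq \alpha^2 (44\sigma^2 + 12\beta^2n).
\end{align*}
As $X+Y$ is a function of $\lambda$, the Cauchy-Schwarz inequality gives
$|\ee[Zu(X+Y)]| \leq \alpha(7\sigma+4|\beta|\sqrt{n})$. Adding the two bounds
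proves the lemma. \end{proof}

\begin{proof}[Proof of Theorem \ref{main2}] Take $V=Y/\sigma$, $D=X/\sigma$,
$b=\beta/\sigma$ and $\theta = \alpha n/\sigma^2 = 2/(n-1)$. Since $V$ is a
function of $\mu$ and $W=V+D$ is a function of $\lambda$, Lemma \ref{low2}
supplies the conditional moments required in Lemma \ref{stein}. Moreover
$D^3-bD^2=Z/\sigma^3$, so for $|u| \leq 1$ Lemma \ref{cube2} gives
\[ \ee[(D^3-bD^2)(u(W)-u(V))] \leq
\theta \left( \frac{9}{n} + \frac{4|b|}{\sqrt{n}} \right)
\leq \theta \left( \frac{3}{\sqrt{n}} + |b| \right)^2. \]
Lemma \ref{stein} with $\rho = 3/\sqrt{n}+|b|$ now bounds the error by
$5/\sqrt{n}+2|b|$, as claimed. The last assertion follows from
$\binom{n}{2} \geq n^2/4$. \end{proof}

\end{document}
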